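# Campana points on vector group compactifications, one character at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pieropan, Smeets, Tanimoto and Várilly-Alvarado proved a Manin-type asymptotic formula for klt Campana points on equivariant compactifications of vector groups. We give a short proof, including the leading constant. Weyl's criterion replaces Poisson summation, so no estimate has to be uniform in the character, and no cancellation is needed at archimedean or bad places. The proof allows continuous metrics and gives an asymptotic formula for every big line bundle. A final section proves their dlt theorem by the same method.

## 1. Introduction

### Setting

Let $F$ be a number field with adele ring $\mathbb A$, and let $G=\mathbb G_a^n$ with $n\ge1$. Let $X$ be a smooth projective equivariant compactification of $G$ over $F$. Assume that the boundary $D=X\setminus G=\bigcup_\alpha D_\alpha$ has strict normal crossings. The irreducible components $D_\alpha$ are then smooth, but they may be geometrically reducible.

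Let $F_\alpha$ be the algebraic closure of $F$ in $F(D_\alpha)$. Write $\zeta_{\alpha,v}$ for the product of the Euler factors of $\zeta_{F_\alpha}$ above $v$, with $\zeta_{\alpha,v}=1$ for archimedean $v$.

The boundary components form a basis of the Picard group and generate the effective cone, both over $F$ and over $\bar F$. The form $dx_1\wedge\dots\wedge dx_n$ has divisor $K_X=-\sum\rho_\alpha D_\alpha$ with $\rho_\alpha\ge2$. For these facts see [HT] and [CLT02, Proposition 1.1, Lemma 2.4].

Let $L$ be a big $\mathbb Q$-line bundle, so that $L=\sum\lambda_\alpha D_\alpha$ with all $\lambda_\alpha>0$. Equip $L$ with an adelic metric that is continuous at every place and induced by a model at almost all places. If $\mathsf s_L$ is the canonical section, put $H_v=\|\mathsf s_L\|_v^{-1}$ on $G(F_v)$. The height $H=\prod_vH_v$ is bounded below on $G(\mathbb A)$ by a positive constant.

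Let $S$ be a finite set of places containing the archimedean ones. Let $\mathcal X$ be a regular flat proper model of $X$ over $\mathcal O_{F,S}$, and let $\mathcal D_\alpha$ be the closure of $D_\alpha$. Choose $m_\alpha\in\{1,2,\dots,\infty\}$, and put $\epsilon_\alpha=1-1/m_\alpha$ and $D_\epsilon=\sum\epsilon_\alpha D_\alpha$.

For $v\notin S$ and $x\in G(F_v)$, let $n_{\alpha,v}(x)$ be the intersection multiplicity of $x$ with $\mathcal D_\alpha$. Let $\delta_v$ be the indicator function on $G(F_v)$ of the Campana condition
$$n_{\alpha,v}(x)=0\ \text{ or }\ n_{\alpha,v}(x)\ge m_\alpha\qquad\text{for every }\alpha.$$
Put $\delta_v=1$ for $v\in S$, and $\delta=\prod_v\delta_v$. We count
$$N(T)=\#\{x\in G(F):\delta(x)=1,\ H(x)\le T\}.$$
There is nothing to count unless
$$\text{no }\delta_v\text{ is identically zero.}\tag{$*$}$$

### Results

Suppose first that all $m_\alpha$ are finite (the klt case). Put
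$$a=\max_\alpha\frac{\rho_\alpha-\epsilon_\alpha}{\lambda_\alpha},\qquad \mathcal B=\{\alpha: a\lambda_\alpha=\rho_\alpha-\epsilon_\alpha\},\qquad b=\#\mathcal B.$$
The adjoint divisor $E=aL+K_X+D_\epsilon$ is effective, with support $\bigcup_{\alpha\notin\mathcal B}D_\alpha$. Thus $a$ is the Fujita invariant, and $b$ is the codimension of the minimal face of the effective cone containing $E$. One calls $E$ *rigid* if it has Iitaka dimension zero.

**Theorem A.** *Suppose that all $m_\alpha$ are finite.*

1. *The limit $c=\lim_{T\to\infty}N(T)/\bigl(T^a(\log T)^{b-1}\bigr)$ exists and is finite. It is positive if and only if $(*)$ holds.*
2. *If $E$ is rigid, then, with $dx$ the self-dual measure,*
$$c=\frac1{a\,(b-1)!}\prod_{\alpha\in\mathcal B}\frac{\operatorname{Res}_{s=1}\zeta_{F_\alpha}}{m_\alpha\lambda_\alpha}\ \prod_v\Bigl(\prod_{\alpha\in\mathcal B}\zeta_{\alpha,v}(1)^{-1}\int_{G(F_v)}\delta_vH_v^{-a}\,dx\Bigr).\tag{1}$$
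*This is the Tamagawa constant defined in [PSTVA, §3.3].*

The rigid case is the main theorem of [PSTVA] (Theorem 1.2, in the precise form of Theorem 9.4). Condition $(*)$ is implicit there. It follows from the hypothesis of their Conjecture 1.1 that the Campana points are not thin, and their Lemma 9.3 uses it for positivity. If $(*)$ fails, then $N(T)$ and (1) both vanish. We assume $(*)$ in all proofs.

Now allow $m_\alpha=\infty$ (the dlt case). Let $D'$ be the union of the $D_\alpha$ with $m_\alpha=\infty$. Let $b_v$ be the largest number of components of $D'$ through a point of $X(F_v)$.

**Theorem B** ([PSTVA, Theorem 1.4]). *Let $L=-(K_X+D_\epsilon)$ and assume $(*)$. Then $N(T)\sim c\,T(\log T)^{b-1}$ with $c>0$, where now*
$$b=\#\{\alpha:m_\alpha<\infty\}+\sum_{v\in S}b_v.$$

### Previous work and what is new

Chambert-Loir and Tschinkel treated rational points, where all $m_\alpha=1$ [CLT02], and integral points, where $m_\alpha\in\{1,\infty\}$ [CLT12]. Their method was extended to Campana points in [PSTVA], for smooth metrics. For non-rigid $E$, [PSTVA, Theorem 9.5] assumes that the Iitaka fibration is a morphism. Later work on other groups [Xi, CLTT, Al] also uses a spectral expansion of the height zeta function. I know of no earlier proof of the main theorem of [PSTVA] by another method.

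The known proof expands $\sum_x\delta(x)H(x)^{-s}$ by Poisson summation and continues the resulting infinite sum of Euler products. This requires bounds that are summable over all characters. We instead use that a small translation barely changes a height ball. This reduces the count to one limit for each *fixed* character. For a fixed character, any finite set of places can be handled by absolute convergence. The following parts of [PSTVA] are then not needed for Theorem A:

- the Poisson formula and the verification of its hypotheses (§6.3, Proposition 9.1);
- the estimates at primes dividing the character (Proposition 8.2);
- the oscillatory integrals at bad and archimedean places, imported from [CLT02, CLT12] (Propositions 8.3 and 8.4);
- all uniformity in the character (Proposition 8.5).

One local computation remains, Lemma 3. The complete proof of Theorem A occupies §§2–4. It also removes the hypothesis on the Iitaka fibration and the smoothness of the metrics. Section 5 is needed only for Theorem B. It avoids the birational modifications and the weak factorization theorem used in [CLT12] and [PSTVA, §4].

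The method does not give an error term, a meromorphic continuation of the height zeta function, or the expression of the non-rigid constant as a sum over fibres. None of these is asserted in [PSTVA, Theorems 1.2 and 1.4].

Deducing counts from the equidistribution of well-rounded sets is the method of [DRS, EM], used adelically for semisimple groups in [GMO]. Lemma 1 follows an argument of [CLT02, §3]. Lemma 3 is a shortened form of the residue-disc computations in [Den, CLT02, PSTVA]. We prove all three lemmas in full.

### Standard tools

We use Tate's character $\psi=\prod\psi_v$, normalized absolute values and self-dual measures [Ta]. The group $Q=G(\mathbb A)/G(F)$ is compact and connected, of volume $1$. Its characters are the functions $\psi\circ f$, where $f$ runs over the linear forms on $G$ defined over $F$. For almost all $v$, the ring $\mathcal O_v$ has volume $1$ and is the largest fractional ideal on which $\psi_v$ is trivial.

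A Dedekind zeta function is holomorphic apart from a simple pole at $1$. We also use two classical theorems.

**Lang–Weil [LW].** Take a scheme of finite type over a ring of $S$-integers whose generic fibre has dimension at most $e$. It has $O(q^e)$ points over a residue field of size $q$. It has $q^e+O(q^{e-1/2})$ points if the generic fibre is geometrically integral of dimension $e$.

**Delange [Del].** Let $A$ be nondecreasing on $(0,\infty)$ and zero near $0$. Suppose that $\int T^{-s}\,dA(T)$ converges for $\Re s>a>0$ and equals $g(s)/(s-a)^b$. Here $b\ge1$ is an integer, $g$ is holomorphic on a neighbourhood of $\{\Re s\ge a\}$, and $g(a)>0$. Then
$$A(T)\sim\frac{g(a)}{a\,(b-1)!}\,T^a(\log T)^{b-1}.$$

## 2. Reduction to a fixed character

In this section $m_\alpha=\infty$ is allowed. Put
$$B_T=\{x\in G(\mathbb A):\delta(x)=1,\ H(x)\le T\},$$
so that $N(T)=\#(G(F)\cap B_T)$.

**Lemma 1.** *For every $\theta>1$ there is a neighbourhood $\Omega$ of $0$ in $G(\mathbb A)$ such that $B_T+\Omega\subset B_{\theta T}$ for all $T$.*

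*Proof.* Let $\Delta$ be a divisor supported on $D$, with canonical section $\mathsf s$ and a continuous $v$-adic metric. The connected group $G$ preserves each $D_\alpha$. Hence the action and the projection $G\times X\to X$ pull $\Delta$ back to the same divisor. It follows that
$$\|\mathsf s(x+\xi)\|_v\,/\,\|\mathsf s(x)\|_v$$
extends to a positive continuous function of $(\xi,x)\in G(F_v)\times X(F_v)$, equal to $1$ at $\xi=0$. Since $X(F_v)$ is compact, this ratio tends to $1$ uniformly in $x$ as $\xi\to0$.

Apply this to a multiple of $L$ to get $H_v(x+\xi)/H_v(x)\to1$ uniformly. For $v\notin S$, apply it also to $D_\alpha$ with the model metric $\|\mathsf s\|_v=q_v^{-n_{\alpha,v}}$, where $q_v$ is the size of the residue field. The ratio then lies in $q_v^{\mathbb Z}$, so it equals $1$ for small $\xi$. Thus $\delta_v$ is invariant under small translations.

For almost all $v$, the action extends to $\mathcal X_{\mathcal O_v}$ and $H_v=\prod_\alpha q_v^{\lambda_\alpha n_{\alpha,v}}$. Then $H_v$ and $\delta_v$ are invariant under $\mathcal O_v^n$. Take $\Omega=\prod\Omega_v$, with $\Omega_v=\mathcal O_v^n$ at these places and $\Omega_v$ small at the others. ∎

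**Lemma 2.** *Let $M(T)=T^a(\log T)^{b-1}$. Suppose that each $B_T$ has finite volume and that, for every linear form $f$, the finite limit*
$$c_f=\lim_{T\to\infty}\frac1{M(T)}\int_{B_T}\psi(f(x))\,dx$$
*exists. Then $N(T)/M(T)$ has a finite limit. This limit is positive if $c_0>0$. It equals $c_0$ if $c_f=0$ for all $f\ne0$.*

*Proof.* For $y\in Q$, let $N_T(y)$ be the number of points of $B_T$ in the coset $y$. Thus $N_T(0)=N(T)$. For a continuous function $\varphi$ on $Q$, put
$$\Lambda_T(\varphi)=\frac1{M(T)}\int_Q\varphi\,N_T\,dy=\frac1{M(T)}\int_{B_T}\varphi\,dx.$$
The functionals $\Lambda_T$ have norm $\Lambda_T(1)=O(1)$. They converge on characters, whose span is uniformly dense. So $\Lambda(\varphi)=\lim\Lambda_T(\varphi)$ exists for every $\varphi$. If $c_f=0$ for all $f\neq0$, then $\Lambda(\varphi)=c_0\int_Q\varphi$.

Given $\theta>1$, take a symmetric open $\Omega$ as in Lemma 1. For $y$ in the image of $\Omega$,
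$$N_{T/\theta}(y)\le N(T)\le N_{\theta T}(y).$$
Integrate against a continuous $\varphi\ge0$ of integral $1$ supported in that image. Since $M(\theta T)/M(T)\to\theta^a$, we get
$$\theta^{-a}\Lambda(\varphi)\le\liminf\frac{N(T)}{M(T)}\le\limsup\frac{N(T)}{M(T)}\le\theta^a\Lambda(\varphi).$$
The upper limit is therefore finite and at most $\theta^{2a}$ times the lower limit. Letting $\theta\to1$ shows that the limit exists. It equals $c_0$ when the other $c_f$ vanish.

Finally, $Q$ is compact and connected, so some $k$-fold sum $\Omega+\dots+\Omega$ maps onto $Q$. Then $N_T(y)\le N(\theta^kT)$ for all $y$. Integrating gives $\operatorname{vol}(B_T)\le N(\theta^kT)$, which proves positivity. ∎

## 3. The Euler factors

In §§3–4 all $m_\alpha$ are finite. **Fix a linear form $f$, possibly zero.** Implied constants and finite sets of excluded places may depend on $f$. Put
$$I_v(f,s)=\int_{G(F_v)}\delta_v(x)H_v(x)^{-s}\psi_v(f(x))\,dx,\qquad \sigma_\alpha=\lambda_\alpha s-\rho_\alpha+1,$$
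$$\mathcal B_f=\{\alpha\in\mathcal B: f\text{ has no pole along }D_\alpha\}.$$

At $s=a$ we have $m_\alpha\sigma_\alpha\ge1$, with equality exactly when $\alpha\in\mathcal B$. We can therefore choose $0<\kappa\le1/(n+3)$ and an open half-plane $\Pi\supset\{\Re s\ge a\}$ on which
$$m_\alpha\Re\sigma_\alpha\ge1-\kappa,\qquad (m_\alpha+1)\Re\sigma_\alpha\ge1+\kappa\tag{2}$$
for all $\alpha$, and on which $m_\alpha\Re\sigma_\alpha\ge1+\kappa$ for $\alpha\notin\mathcal B$.

Let $r_\alpha(v)$ be the number of primes of $F_\alpha$ of residue degree one over $v$.

**Lemma 3.** *For every $v$, the integral $I_v(f,s)$ converges absolutely and is holomorphic on $\Pi$. For almost all $v$, uniformly on $\Pi$,*
$$I_v(f,s)=1+\sum_{\alpha\in\mathcal B_f}r_\alpha(v)\,q_v^{-m_\alpha\sigma_\alpha}+O(q_v^{-1-\kappa}).$$

*Proof.* Near a point of $X(F_v)$ lying on exactly $D_{\alpha_1},\dots,D_{\alpha_k}$, choose analytic coordinates with $D_{\alpha_i}=\{z_i=0\}$. Then
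$$|H_v^{-s}|\,dx\asymp\prod_{i\le k}|z_i|^{\Re\sigma_{\alpha_i}-1}\,dz,$$
locally uniformly in $s$. This is locally integrable because $\Re\sigma_{\alpha_i}>0$. Compactness of $X(F_v)$ gives the first assertion.

For the second, write $q=q_v$. Let $k_v$ be the residue field and $\mathfrak m=(\pi)$ the maximal ideal of $\mathcal O_v$. After discarding finitely many $v$, we may assume the following.

- The measure and $\psi_v$ are as described in §1, and $f$ has coefficients in $\mathcal O_v$.
- $\mathcal X$ is smooth over $\mathcal O_v$, and $\mathcal D=\bigcup\mathcal D_\alpha$ has relative strict normal crossings, with complement $\mathbb G_{a,\mathcal O_v}^n$.
- $H_v=\prod_\alpha q^{\lambda_\alpha n_{\alpha,v}}$.
- The divisors of $dx_1\wedge\dots\wedge dx_n$ and of $f$ (if $f\ne0$) have no vertical component.
- The orders of the poles of $f$ are prime to $q$.

Let $\mathcal Z$ be the union of the pairwise intersections of the $\mathcal D_\alpha$ and, if $f\ne0$, of $\mathcal D\cap\overline{\ker f}$. Its generic fibre has dimension at most $n-2$, so $\#\mathcal Z(k_v)=O(q^{n-2})$. Each $D_\alpha$ is geometrically integral over $F_\alpha$, so Lang–Weil gives
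$$\#(\mathcal D_\alpha\setminus\mathcal Z)(k_v)=r_\alpha(v)q^{n-1}+O(q^{n-3/2}).\tag{3}$$

Split $I_v$ over the residue discs of the points $y\in\mathcal X(k_v)$. Suppose $y$ lies on exactly $\mathcal D_{\alpha_1},\dots,\mathcal D_{\alpha_k}$. The completed local ring at $y$ is $\mathcal O_v[[z_1,\dots,z_n]]$, where $z_i$ is an equation of $\mathcal D_{\alpha_i}$ for $i\le k$. Any such coordinates identify the disc with $\mathfrak m^n$. On it,
$$H_v^{-s}dx=\prod_{i\le k}|z_i|^{\sigma_{\alpha_i}-1}dz,\qquad \delta_v=1\iff v(z_i)\ge m_{\alpha_i}\text{ for all }i\le k.$$
We will use $\int_{v(z)=j}|z|^{\sigma-1}dz=(1-q^{-1})q^{-j\sigma}$.

*Points outside $\mathcal D$.* Their discs make up $\mathcal O_v^n$ and contribute $1$.

*Points of $\mathcal Z$.* By (2), each disc contributes $O(q^{-(n-k)}q^{-k(1-\kappa)})=O(q^{-n+n\kappa})$. The total is $O(q^{-2+n\kappa})=O(q^{-1-\kappa})$.

*Points of $\mathcal D_\alpha\setminus\mathcal Z$.* Write $m=m_\alpha$. By (2) and (3), the regions $v(z_1)>m$ contribute $O(q^{-1-\kappa})$ in total. So do the shells $v(z_1)=m$ if $\alpha\notin\mathcal B$. For $\alpha\in\mathcal B$, the shell $v(z_1)=m$ in the disc of $y$ contributes
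$$q^{1-n}(1-q^{-1})\,q^{-m\sigma_\alpha}\mu_y,\tag{4}$$
where $\mu_y$ is the mean of $\psi_v\circ f$ on the shell.

If $\alpha\in\mathcal B_f$, then $f$ is regular at $y$. It takes integral values on the disc, so $\mu_y=1$. By (3), the sum of (4) over $y$ is $r_\alpha(v)q^{-m\sigma_\alpha}+O(q^{-3/2+\kappa})$.

Otherwise $f=uz_1^{-d}$, with $d\ge1$ and $u$ a unit of $\mathcal O_v[[z]]$. Since $d$ is prime to $q$, the series $u/u(0)$ has a $d$-th root in this ring. Dividing $z_1$ by that root, we may assume that $u$ is constant.

The homomorphism $t\mapsto t^{-d}$ maps $\mathcal O_v^\times$ onto a subgroup $V$ containing $1+\mathfrak m$. Hence $\mu_y$ is the mean over $t\in V$ of the additive character $\psi_v(u\pi^{-md}t)$. If $md\ge2$, this character is nontrivial on $\mathfrak m$. As $V$ is a union of cosets of $\mathfrak m$, we get $\mu_y=0$. If $md=1$, then $V=\mathcal O_v^\times$ and $\mu_y=-1/(q-1)$. In both cases the sum of (4) over $y$ is $O(q^{-2+\kappa})$.

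Since $\kappa\le1/4$, all these errors are $O(q^{-1-\kappa})$. ∎

## 4. Proof of Theorem A

**The limits $c_f$ exist.** On $\Pi$ we have
$$\zeta_{\alpha,v}(m_\alpha\sigma_\alpha)^{-1}=1-r_\alpha(v)q_v^{-m_\alpha\sigma_\alpha}+O(q_v^{-2+2\kappa}).$$
By Lemma 3, almost all factors of
$$R_f(s)=\prod_v\Bigl(I_v(f,s)\prod_{\alpha\in\mathcal B_f}\zeta_{\alpha,v}(m_\alpha\sigma_\alpha)^{-1}\Bigr)$$
are $1+O(q_v^{-1-\kappa})$. So the product converges absolutely and is holomorphic on $\Pi$.

For $\alpha\in\mathcal B$ we have $m_\alpha\sigma_\alpha=1+m_\alpha\lambda_\alpha(s-a)$. Hence, for $\Re s>a$,
$$I(f,s):=\int_{G(\mathbb A)}\delta\,H^{-s}\,\psi(f)\,dx=R_f(s)\prod_{\alpha\in\mathcal B_f}\zeta_{F_\alpha}\bigl(1+m_\alpha\lambda_\alpha(s-a)\bigr).\tag{5}$$
For $f=0$ and real $s$, the factorization of the integral follows from monotone convergence. That case gives absolute convergence in general. It also shows that $B_T$ has finite volume.

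By (5), the function $(s-a)^bI(f,s)$ extends holomorphically to $\Pi$. Let $C_f$ be its value at $a$. Then:

- $C_0/(a(b-1)!)$ is the right side of (1), and it is positive by $(*)$;
- $|C_f|\le C_0$ and $C_{-f}=\overline{C_f}$;
- $C_f=0$ if $\mathcal B_f\neq\mathcal B$.

Apply Delange's theorem to $\operatorname{vol}(B_T)$ and to the two nondecreasing functions
$$T\mapsto\int_{B_T}\bigl(2+\Re(\omega\,\psi(f(x)))\bigr)\,dx,\qquad\omega\in\{1,i\}.$$
The transforms of the latter are $2I(0,s)+\frac12\bigl(\omega I(f,s)+\bar\omega I(-f,s)\bigr)$. Their leading coefficients at $a$ are $2C_0+\Re(\omega C_f)>0$. Subtracting $2\operatorname{vol}(B_T)$, we find that the limits in Lemma 2 exist, with
$$c_f=\frac{C_f}{a\,(b-1)!}.$$
Part 1 follows from Lemma 2.

**The rigid case.** Suppose that $f\ne0$ and $\mathcal B_f=\mathcal B$. Then all poles of $f$ lie in the support of $E$. So $1$ and $f$ are linearly independent sections of a multiple of $E$, and $E$ is not rigid. Thus rigidity gives $c_f=0$ for all $f\ne0$, and Lemma 2 gives (1).

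**Comparison with the conjectured constant.** Put $U=X\setminus\operatorname{Supp}E$. The constant of [PSTVA, §3.3] is $1/(a(b-1)!)$ times the following three factors.

The first is the integral of $e^{-\langle L,\cdot\rangle}$ over the dual of the image of the effective cone in $\operatorname{Pic}(U)_{\mathbb R}$, multiplied by $\prod_{\alpha\in\mathcal B}(1-\epsilon_\alpha)$. The $D_\alpha$ with $\alpha\in\mathcal B$ form a basis of $\operatorname{Pic}U$ and generate this image. So the factor is $\prod_{\alpha\in\mathcal B}(m_\alpha\lambda_\alpha)^{-1}$.

The second is $\#H^1(F,\operatorname{Pic}U_{\bar F})$. It equals $1$, because $\operatorname{Pic}U_{\bar F}$ is the permutation module on the geometric components of these $D_\alpha$.

The third is the integral of $\delta\,H_E^{-1}H_{D_\epsilon}$ over the Brauer–Manin set of $U$, for the Tamagawa measure. Here $H_E$ and $H_{D_\epsilon}$ are the heights attached to $E$ and $D_\epsilon$. We evaluate it as follows.

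- The Brauer–Manin set is all of $U(\mathbb A)$, since $\operatorname{Br}U\subset\operatorname{Br}G=\operatorname{Br}F$.
- The local Tamagawa measure is $d\tau_v=H_{K_X,v}\,dx$, so $H_{E,v}^{-1}H_{D_\epsilon,v}\,d\tau_v=H_v^{-a}dx$. The boundary has measure zero.
- The product of the $\tau_v$ is regularized by $L(s,\operatorname{Pic}U_{\bar F})=\prod_{\alpha\in\mathcal B}\zeta_{F_\alpha}(s)$. This gives the residues and the factors $\zeta_{\alpha,v}(1)^{-1}$ in (1).
- The integral over the restricted product $U(\mathbb A)$ is the full product of the local integrals. Indeed, in Lemma 3 the residue discs of points on the $\mathcal D_\alpha$ with $\alpha\notin\mathcal B$ contribute only $O(q_v^{-1-\kappa})$.

The product of the three factors gives (1). This proves Theorem A. ∎

## 5. Proof of Theorem B

Now $\lambda_\alpha=\rho_\alpha-\epsilon_\alpha>0$ and $a=1$. In this section $\mathcal B$ denotes $\{\alpha:m_\alpha<\infty\}$. For a set $P$ of places, let $G_P$ be the restricted product of the $G(F_v)$ with $v\in P$. On $G_P$, the symbols $H,\delta,\psi$ denote the corresponding partial products. Put
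$$Z_P(s)=\int_{G_P}\delta H^{-s}dx,\qquad W_{P,f}(T)=\int_{\{x\in G_P:\,H(x)\le T\}}\delta\,\psi(f)\,dx.$$
Consider the statement
$$W_{P,f}(T)=(\gamma+o(1))\,T(\log T)^{j-1},\quad\text{where }\gamma>0\text{ if }f=0\text{ and }\gamma=0\text{ if }f\ne0.\tag{6}$$
By Lemma 2, it suffices to prove (6) for every $f$, with $P$ the set of all places and $j=b$. We first prove it for a smaller $P$ and then restore the other places. The volume computations are in the spirit of [CLT10], and Step 3 adapts the idea of [CLT12, Lemma 3.5.4].

### Step 1. Places outside $S$

For $v\notin S$, the function $\delta_v$ vanishes on the residue discs of all points in the closure of $D'$. In particular it vanishes near $D'(F_v)$. So §3 and the first part of §4 apply to $P=\{v\notin S\}$, with $\alpha$ restricted to $\mathcal B$.

They give $Z_P(s)\sim\beta(s-1)^{-\#\mathcal B}$ as $s\downarrow1$, with $\beta>0$. If $\mathcal B\ne\emptyset$, they also give (6) with $j=\#\mathcal B$, both for $f=0$ and for every $f$ with a pole along some $D_\alpha$, $\alpha\in\mathcal B$.

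### Step 2. Places in $S$

Let $v\in S$. Cover $X(F_v)$ by finitely many charts, each an open unit polydisc whose coordinates extend to a neighbourhood of its closure. Choose the coordinates $(z,w)\in F_v^r\times F_v^{n-r}$ so that $D'=\{z_1\cdots z_r=0\}$ and the other boundary components are among the $\{w_i=0\}$. Thus $r\le b_v$.

Let $\phi$ belong to a continuous partition of unity subordinate to these charts. In its chart,
$$H_v=\frac{h(z,w)}{e(w)}\prod_{i\le r}|z_i|^{-\lambda_i},\qquad \phi\,H_v^{-1}dx=g(z,w)\prod_{i\le r}\frac{dz_i}{|z_i|}\;d\mu(w).$$
Here $h\asymp1$ is continuous, $g\ge0$ is continuous with compact support, and $e(w)\le1$ is a monomial in the $|w_i|$. The measure $d\mu=\prod|w_i|^{-\epsilon_i}dw_i$ is finite, since its exponents satisfy $\epsilon_i<1$. At least one chart has $r=b_v$ and $\int g(0,w)\,d\mu>0$.

As $s\downarrow1$, the measure $(s-1)|z|^{\lambda(s-1)}dz/|z|$ on the unit disc tends to a positive multiple of the Dirac mass at $0$. So $(s-1)^r\int\phi H_v^{-s}dx$ tends to a positive multiple of $\int g(0,w)\,d\mu$. Summing over the charts gives
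$$Z_{\{v\}}(s)\sim\beta_v(s-1)^{-b_v},\qquad\beta_v>0.$$

### Step 3. A polar term of $f$

In Steps 3 and 4, $v$ is archimedean, $b_v\ge1$, and $f$ is regular on $X\setminus D'$. Take the charts so small that $f$ has a convergent expansion in each of them,
$$f=\sum_{\nu\in\mathbb Z^r}f_\nu(w)z^\nu,$$
with $\nu$ bounded below and the $f_\nu$ analytic. Write $\nu\le0$ if all $\nu_i\le0$.

**Claim.** *If $f\neq0$, then in every chart with $r=b_v$ there is a nonzero $\nu\le0$ with $f_\nu\not\equiv0$.*

Let $\Sigma\subset X(F_v)$ be the compact set of points lying on $b_v$ components of $D'$. In a chart with $r=b_v$ it is $\{z=0\}$. For $x\in\Sigma$, let $\mathcal O_x$ be the ring of analytic germs at $x$, and put
$$J_x=\sum_{i\le r}z_i\,\mathcal O_x[z_l^{-1}:l\ne i].$$
This module depends only on $D'$. It consists of the Laurent germs having no term with $\nu\le0$.

Let $\Sigma_0$ be the set of $x\in\Sigma$ with $f\in\mathcal O_x+J_x$. Equivalently, $f_\nu$ vanishes near $x$ for every nonzero $\nu\le0$. By the identity theorem, $\Sigma_0$ meets each such chart in all of $\{z=0\}$ or not at all. Hence $\Sigma_0$ is compact.

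For $x\in\Sigma_0$, write $f\equiv\tilde f \pmod{J_x}$ with $\tilde f\in\mathcal O_x$. The value $\tilde f(x)$ equals $f_0(x)$ in any chart. So $f_0$ is a well-defined continuous function on $\Sigma_0$.

Translation by $\xi\in G(F_v)$ preserves $D'$ and changes $f$ into $f+f(\xi)$. It therefore preserves $\Sigma_0$, and $f_0(x+\xi)=f_0(x)+f(\xi)$. Since $f_0$ is bounded and $f$ is not, $\Sigma_0$ is empty. This proves the claim.

### Step 4. Statement (6) holds for $P=\{v\}$ and $j=b_v$

Let $\chi(t)=t\,\mathbf 1_{t\le1}$ and $\ell=\log T$. A chart with $r=0$ contributes at most $T\int\chi(H_v/T)\,g\,d\mu$ in absolute value. This is $o(T)$ by dominated convergence.

In a chart with $r\ge1$, write $z_i=\theta_i\exp(-\tau p_i)$ with $|\theta_i|=1$ and $\tau>0$. Here $p$ lies in the simplex
$$p_i>0,\qquad [F_v:\mathbb R]\sum\lambda_ip_i=1.$$
Then $\prod|z_i|^{-\lambda_i}=\exp\tau$, and $\prod dz_i/|z_i|=\tau^{r-1}d\tau\,dp\,d\theta$ for suitably normalized finite measures $dp$ and $d\theta$. Substituting $\tau=\ell+u$ gives
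$$\frac1{T\ell^{r-1}}\int_{H_v\le T}\phi\,\psi_v(f)\,dx=\int A_\ell\,\psi_v(f)\;du\,dp\,d\theta\,d\mu(w),\tag{7}$$
where
$$A_\ell=\mathbf 1_{u>-\ell}\,(1+u/\ell)^{r-1}g(z,w)\,\chi\bigl(t\,h(z,w)\bigr),\qquad t=\exp(u)/e(w).$$

As $\ell\to\infty$ we have $z\to0$. So $A_\ell\to A_\infty=g(0,w)\chi(t\,h(0,w))$ almost everywhere. Moreover $A_\ell\ll t\,\mathbf 1_{t\le C}$ for a constant $C$, because $t\le C$ implies $u\le\log C$. This bound is integrable, since $du=dt/t$. Hence $A_\ell\to A_\infty$ in $L^1$.

It follows that charts with $r<b_v$ are negligible. Since $\int A_\infty\,du=g(0,w)$, statement (6) holds for $f=0$.

Now let $f\neq0$ and $r=b_v$. For fixed $(p,\theta,w)$ we have $\psi_v(f)=\exp(i\Phi(\tau))$, where
$$\Phi(\tau)=-2\pi\sum_\nu\operatorname{Tr}_{F_v/\mathbb R}\bigl(f_\nu(w)\theta^\nu\bigr)\exp(-\tau\,\nu\cdot p).$$
For almost every $p$, the numbers $\nu\cdot p$ are distinct. Then among the $\nu$ with $f_\nu\not\equiv0$, a unique one maximizes $-\nu\cdot p$. The maximum $\eta$ is positive by Step 3. The corresponding coefficient of $\Phi$ is nonzero for almost every $(\theta,w)$. For complex $v$ this uses that the maximizing $\nu$ is nonzero.

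For such $(p,\theta,w)$, we have $|\Phi'|\asymp\exp(\eta\tau)$ and $\Phi''\ll\exp(\eta\tau)$ as $\tau\to\infty$. One integration by parts gives
$$\int_{u_1}^{u_2}\exp\bigl(i\Phi(\ell+u)\bigr)\,du\longrightarrow0\qquad\text{for all fixed }u_1<u_2.$$
Approximating $A_\infty$ in $L^1(du)$ by step functions, we get $\int A_\infty\psi_v(f)\,du\to0$. Dominated convergence in $(p,\theta,w)$ shows that (7) tends to $0$, as required.

### Step 5. Restoring the other places

For every $f$, statement (6) now holds for some $P$ and some $j\ge1$. To see this, suppose Step 1 does not cover $f$. Then either $f=0$ and $D'=D$, or $f$ is nonzero and regular on $X\setminus D'$. In both cases compactness of $X(F_v)$ forces $D'(F_v)\ne\emptyset$. So Step 4 applies at any archimedean $v$.

Let $P'$ be the complement of $P$, and put $k=b-j$. Steps 1 and 2 give $Z_{P'}(s)\sim\beta(s-1)^{-k}$ for some $\beta>0$. Put
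$$V(t)=\int_{\{y\in G_{P'}:\,\log H(y)\le t\}}\delta H^{-1}dy.$$
Then $\int\exp(-\sigma t)\,dV(t)\sim\beta\sigma^{-k}$ as $\sigma\downarrow0$. By Karamata's Tauberian theorem [Fe, XIII.5], this implies $V(t)\sim\beta t^k/k!$.

Put $Y(u)=\exp(-u)\,|W_{P,f}(\exp u)|$. By Fubini's theorem,
$$\frac1T\Bigl|\int_{B_T}\psi(f)\,dx\Bigr|\le\int Y(\ell-t)\,dV(t),\tag{8}$$
with equality for $f=0$. The function $Y$ is locally bounded and vanishes near $-\infty$. By (6), for each $\varepsilon>0$ there is a $C$ such that
$$|Y(u)-\gamma u^{j-1}\mathbf 1_{u\ge0}|\le\varepsilon u^{j-1}\mathbf 1_{u\ge0}+C\,\mathbf 1_{|u|<C}.$$
The asymptotic formula for $V$ gives $V(\ell+C)-V(\ell-C)=o(\ell^k)$. Integrating that formula $j-1$ times gives
$$\int_{t\le\ell}(\ell-t)^{j-1}dV(t)\sim\beta\,\frac{(j-1)!}{(b-1)!}\,\ell^{\,b-1}.$$
So the right side of (8) is
$$\Bigl(\beta\gamma\,\frac{(j-1)!}{(b-1)!}+o(1)\Bigr)\ell^{\,b-1}.$$
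This is (6) for the set of all places, with exponent $b$. Lemma 2 now gives Theorem B. ∎

**Remark.** Condition $(*)$ cannot be omitted from Theorem B. In the bundle of lines in $\mathcal O\oplus\mathcal O\oplus\mathcal O(3)$ over $\mathbb P^1_{\mathbb Z}$, consider
$$t_0t_1(t_0+t_1)\,x+(t_0^3+t_0t_1^2+t_1^3)\,y=2z.$$
The two cubics are coprime modulo $2$, so this is a smooth model of $\mathbb P^1\times\mathbb P^1$. The divisor $y=0$ is the closure of a boundary component, and it contains every $\mathbb F_2$-point. If it has weight $1$ and $2\notin S$, then $\delta_2=0$.
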